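\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\uvec}{{\bf u}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\qed}{\hfill\rule{6pt}{7pt}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\Large A pathwise proof of global existence for a gently stochastic
nonlinear wave equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Rey-Bellet and Thomas that the
cubic wave equation on a circle, coupled to finitely many heat
reservoirs, has global solutions in $H^s$ for $1/3\leq s<1$. After a
shift of the reservoir variables, the solution can be compared directly
with the free wave, one noise path at a time. This gives a bound that is
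polynomial in time and linear in the noise, and that implies the original
probability estimates. Invariance of the Gibbs measure at equal
temperatures then follows from finite dimensions by dominated convergence.
\end{abstract}

\section{Introduction}

This article concerns the system
\begin{eqnarray}
\partial_t\phi&=&\pi\nonumber\\
\partial_t\pi&=&(\partial_x^2-1)\phi-\mu\phi^3-r\cdot\alpha\nonumber\\
dr&=&-\left(r-\langle\alpha,\pi\rangle\right)dt+\sqrt{2T}\,d\omega
\label{system}
\end{eqnarray}
on the circle $\bR/2\pi{\bf Z}$. The unknowns are two real fields
$\phi,\pi$ and a vector $r\in\bR^K$. The coupling functions
$\alpha=(\alpha_1,\dots,\alpha_K)$ are real and square integrable, the
brackets denote the $L^2$ pairing, and $\omega$ is a standard Brownian
motion in $\bR^K$. The diagonal matrix $T$ lists the reservoir
temperatures $T_j\geq0$, and $\mu\geq0$ is a constant.

Rey-Bellet and Thomas \cite{RT} introduced Eqs.\eqref{system} to describe
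a nonlinear medium exchanging heat with $K$ reservoirs.\footnote{We follow
the numbering of the arXiv version of \cite{RT}. The sign of the drift in
Eqs.\eqref{system} is the one used there from Section 1.1 onward.} The
equations are a continuum analogue of those derived by Eckmann, Pillet and
Rey-Bellet \cite{EPR} for anharmonic chains. When all the temperatures
have a common value $T>0$, the natural stationary state is the Gibbs
measure $\nu$, with formal density
\begin{equation}\label{gibbs}
Z^{-1}\exp\left(-\frac1{2T}\int\Big((\partial_x\phi)^2+\phi^2
+\frac\mu2\phi^4+\pi^2\Big)dx-\frac{|r|^2}{2T}\right).
\end{equation}
Its samples lie in $H^s\times H^{s-1}\times\bR^K$ only for $s<1/2$, so one
needs solutions of infinite energy.

The main result of \cite{RT} is that solutions exist almost surely for all
time when $1/3\leq s<1$ and $\alpha\in H^\gamma$ for some $\gamma>0$.
Proposition 3.3 and Corollary 3.4 of that paper give the result in
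quantitative form, and Proposition 4.2 deduces the invariance of $\nu$.
Later work on the model \cite{WT,Th} quotes these results, and we know of
no second proof. We recover all three statements, assuming only
$\alpha\in L^2$, from a single deterministic estimate (see Theorem
\ref{main}, Corollary \ref{tails} and Proposition \ref{invariance}).

The proof in \cite{RT} compares the solution with that of the linear
stochastic system. This comparison function is random, and the reservoirs
couple its Fourier modes. Controlling it requires $H^s$ bounds for a
non-normal semigroup, which are obtained from resolvent expansions and
fractional powers of the generator. A probabilistic local theory is then
built on those bounds.

We compare instead with the free Klein-Gordon wave, which is deterministic
and conserves every Sobolev norm. The apparent obstacle is that
$\langle\alpha,\pi\rangle$ need not be defined for a rough free wave. But
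this term is the time derivative of the bounded function
$\langle\alpha,\phi\rangle$, just as the noise is the derivative of the
continuous function $\omega$, and one shift of $r$ removes both. No theory
of the coupled linear system is then needed, and local existence reduces
to Picard's theorem. The size of the noise enters the energy estimate only
as an additive forcing term, so the solution has Gaussian tails. The
invariance of $\nu$ needs neither tightness nor estimates uniform in an
ultraviolet cut-off.

We retain two ingredients of \cite{RT}: Bourgain's splitting into high and
low frequencies \cite{Bo98,Bo99}, and the elementary bound on the cubic
term in Lemma \ref{cubic}. For wave equations without reservoirs the
splitting was developed in \cite{KPV,GP}. Our use of it is closest to that
of Burq and Tzvetkov \cite[Section 4]{BT}, who subtract the high
frequencies of a free wave and choose the threshold in terms of the time.
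Solving an equation pathwise by subtracting its noise is classical
\cite{Do,Su,DD}, and reservoir variables driven by positions rather than
momenta already occur in \cite{EPR}. The last section follows the
Galerkin approach to Gibbs measures of \cite{Bo94,Zh,RT}, with the usual
division of the generator into a conservative part and an
Ornstein-Uhlenbeck part (see for example \cite{GKOT}).

\subsection{Notation}

As in \cite{RT}, let $B=\sqrt{1-\partial_x^2}$, $u=\phi+iB^{-1}\pi$ and
$\uvec=(u,r)$. The phase space is $\cH^s=H^s\times\bR^K$, with
$\|\uvec\|_{H^s}^2=\|B^su\|_2^2+|r|^2$. The energy
\begin{equation}
\cE(u,r)=\frac12\|u\|_{H^1}^2+\frac12|r|^2+\frac\mu4\int(\Re u)^4dx
\end{equation}
satisfies $\cE({\bf a}+{\bf b})\leq8\,\cE({\bf a})+8\,\cE({\bf b})$. For
real $N\geq1$, the operators $P_{\leq N}$ and $P_{>N}$ project onto the
Fourier modes $|k|\leq N$ and $|k|>N$.

Let $\omega$ be any continuous path with $\omega(0)=0$, and put
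$\omega^*(t)=\sup_{t'\leq t}|\omega(t')|$. A {\em solution} is a
continuous $\cH^s$-valued function satisfying the integrated form of
Eqs.\eqref{system},
\begin{eqnarray}
u(t)&=&e^{-itB}u(0)-i\int_0^te^{-i(t-t')B}B^{-1}G(t')\,dt',\nonumber\\
r(t)&=&r(0)-\int_0^tr(t')\,dt'+\langle\alpha,\phi(t)-\phi(0)\rangle
+\sqrt{2T}\,\omega(t),\label{integral}
\end{eqnarray}
where $\phi=\Re u$ and $G=\mu\phi^3+r\cdot\alpha$. These are the solutions
considered in \cite{RT}. Indeed, Eqs.\eqref{integral} and the Duhamel
formula used there both solve the linear system with the source
$\mu\phi^3$. For a given source they agree on data in $\cH^1$, and hence
by continuity on data in $\cH^s$.

Throughout, $1/3\leq s<1$ and $\|\uvec(0)\|_{H^s}\leq\beta$. Constants
$C,C_1$ may depend on $s,\mu,\alpha,T$ and $\beta$, but never on $t$, $N$
or $\omega$.

\section{Estimates for the Free Wave}

We use the Sobolev inequality $\|f\|_p\leq C\|f\|_{H^{1/2-1/p}}$,
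$2\leq p<\infty$, on the circle \cite{BO}. In particular
$H^s\subset L^6\subset L^4$. The free wave
\begin{equation}
z(t)=e^{-itB}u(0)
\end{equation}
has Fourier coefficients of constant modulus. Hence for all $t$ and all
$N\geq1$,
\begin{eqnarray}
&&\|P_{>N}z\|_2\leq\beta N^{-s},\qquad\|P_{>N}z\|_6\leq C,\label{high}\\
&&\|P_{\leq N}z\|_{H^1}\leq\beta(1+N^2)^{(1-s)/2},\qquad
\|P_{\leq N}z\|_4\leq C.\label{low}
\end{eqnarray}
The following lemma measures the effect of such a wave on the cubic term.

\begin{lemma}\label{cubic}
For real functions $\psi\in H^1$ and $\zeta\in L^6$,
\begin{equation}
\mu\|(\psi+\zeta)^3-\psi^3\|_2\leq
C\left(\|\zeta\|_2\,\cE(\psi,0)^{2/3}+\|\zeta\|_6^3\right).
\end{equation}
\end{lemma}

\noindent{\em Proof:} We may assume $\mu>0$. Pointwise,
$|(\psi+\zeta)^3-\psi^3|\leq5\psi^2|\zeta|+5|\zeta|^3$. It remains to
bound $\psi^2$, and the fundamental theorem of calculus gives
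\[
\|\psi\|_\infty^3\leq\frac1{2\pi}\int|\psi|^3dx
+3\int\psi^2|\partial_x\psi|\,dx
\leq4\|\psi\|_4^2\|\psi\|_{H^1}\leq C\,\cE(\psi,0).
\]
\qed

\section{Estimates for the Non-linear System}

\subsection{Local Existence}

\begin{prop}\label{local}
For each $\uvec(0)\in\cH^s$ and each continuous path $\omega$,
Eqs.\eqref{integral} have a unique maximal solution, defined on an
interval $[0,t_*)$. If $t_*<\infty$, the solution is unbounded in $\cH^s$.
Moreover $e^{itB}u(t)-u(0)$ is a $C^1$ function of $t$ with values in
$H^1$.
\end{prop}

\noindent{\em Proof:} Introduce $X=(U,q)$, where
\begin{equation}\label{shift}
U=e^{itB}u,\qquad q=r-\langle\alpha,\phi\rangle-\sqrt{2T}\,\omega(t).
\end{equation}
Then Eqs.\eqref{integral} are equivalent to the ordinary differential
equation
\begin{equation}\label{ode}
\dot X=F(t,X)\equiv\left(-ie^{itB}B^{-1}G,\,-r\right)
\end{equation}
in $\cH^s$, with $\phi$ and $r$ recovered from $X$ by Eq.\eqref{shift}.
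Since $H^s\subset L^6$ and
\[
\|\phi_1^3-\phi_2^3\|_2\leq
(\|\phi_1\|_6+\|\phi_2\|_6)^2\|\phi_1-\phi_2\|_6,
\]
the map $F$ is continuous from $[0,\infty)\times\cH^s$ into $\cH^1$. On
bounded sets it is bounded, and Lipschitz in $X$. Picard's theorem gives
the first two assertions, and the third holds because $F$ is continuous
into $\cH^1$. \qed

On bounded sets $F$ is also Lipschitz in the value $\omega(t)$. By
Gronwall's inequality, $\uvec(t)$ therefore depends continuously on
$\uvec(0)$ and on the restriction of $\omega$ to $[0,t]$. For Brownian
$\omega$ the solution is thus adapted, and by uniqueness it is Markov.

\subsection{Global Existence}

Let
\begin{equation}
\kappa=\max\left\{1,\ \frac{3(1-s)}{4s-1}\right\},
\end{equation}
so that $1\leq\kappa\leq6$. The central estimate is as follows.

\begin{theorem}\label{main}
Let $1/3\leq s<1$, $\mu\geq0$, $\alpha\in L^2$ and
$\|\uvec(0)\|_{H^s}\leq\beta$. For every continuous path $\omega$, the
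solution exists for all $t\geq0$ and satisfies
\begin{equation}\label{bound}
\cE\big(u(t)-z(t),\,r(t)\big)^{1/2}\leq
C\Big((1+t)^\kappa+(1+t)\,\omega^*(t)\Big).
\end{equation}
\end{theorem}

\noindent{\it Remark}: The difference $u-z$ is continuous in $H^1$, so
global existence in the energy space $\cH^1$ is included.\\

\noindent{\em Proof:} Fix $t_1<t_*$. For a number $N\geq1$, chosen below,
put
\[
w=u-P_{>N}z,\qquad\psi=\Re w,\qquad\zeta=\Re P_{>N}z,
\]
so that $\phi=\psi+\zeta$. Shift the reservoir variable by the two rough
terms that drive it:
\[
h=\langle\alpha,\zeta\rangle+\sqrt{2T}\,\omega,\qquad
\rho=r-h=q+\langle\alpha,\psi\rangle.
\]
By Ineq.\eqref{high}, $|h|\leq C(1+|\omega|)$.

We first differentiate $E=\cE(w,\rho)$. By Proposition \ref{local},
$e^{itB}w$ is $C^1$ in $H^1$, with derivative $-ie^{itB}B^{-1}G$. It
follows that $\psi$ is continuous in $H^1$ and $C^1$ in $L^2$, with
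$\dot\psi=B\,\Im w$, and that
\[
\frac d{dt}\,\frac12\|w\|_{H^1}^2=-\langle\dot\psi,G\rangle,\qquad
\frac d{dt}\,\frac14\int\psi^4dx=\langle\dot\psi,\psi^3\rangle,\qquad
\dot\rho=-r+\langle\alpha,\dot\psi\rangle.
\]
Substituting $G=\mu\phi^3+r\cdot\alpha$ and $r=\rho+h$, we see that the
two terms $\pm\rho\cdot\langle\alpha,\dot\psi\rangle$ cancel, and
\begin{equation}\label{identity}
\dot E=-\mu\langle\dot\psi,\,(\psi+\zeta)^3-\psi^3\rangle
-h\cdot\big(\rho+\langle\alpha,\dot\psi\rangle\big)-|\rho|^2.
\end{equation}

Let $y=(1+E)^{1/2}$. Both $\|\dot\psi\|_2$ and $|\rho|$ are at most
$\sqrt2\,y$, so Lemma \ref{cubic} and Ineq.\eqref{high} give
\[
\dot y\leq C\left(1+|\omega|+N^{-s}y^{4/3}\right).
\]
Since $w(0)=P_{\leq N}z(0)$ and $|\rho(0)|\leq C$, Ineq.\eqref{low} gives
$y(0)\leq CN^{1-s}$. Thus for $t\leq t_1$,
\begin{equation}\label{integrated}
y(t)\leq C_1\left(N^{1-s}+t_1\big(1+\omega^*(t_1)\big)
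+N^{-s}\int_0^ty^{4/3}\,dt'\right).
\end{equation}

Now let $N$ be the smallest number $\geq1$ such that
\begin{equation}\label{choice}
N^{1-s}\geq t_1\big(1+\omega^*(t_1)\big)\quad\mbox{and}\quad
N^{(4s-1)/3}\geq(4C_1)^{4/3}\,t_1.
\end{equation}
If $y\leq4C_1N^{1-s}$ on $[0,t]$, then each of the three terms in
parentheses in Ineq.\eqref{integrated} is at most $N^{1-s}$, and so
$y(t)\leq3C_1N^{1-s}$. As $y$ is continuous and $y(0)\leq2C_1N^{1-s}$, the
bound $y\leq3C_1N^{1-s}$ holds on all of $[0,t_1]$.

Finally, $(u-z,r)=(w,\rho)+(-P_{\leq N}z,h)$. By Ineq.\eqref{low}, the
left side of Ineq.\eqref{bound} at time $t_1$ is therefore at most
$C(N^{1-s}+\omega^*(t_1))$. The minimality of $N$ gives
\[
N^{1-s}\leq1+t_1\big(1+\omega^*(t_1)\big)+Ct_1^{3(1-s)/(4s-1)},
\]
which proves Ineq.\eqref{bound} for every time $t_1<t_*$. Since
$\|z\|_{H^s}\leq\beta$, the solution is bounded in $\cH^s$ on bounded time
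intervals, and $t_*=\infty$. \qed

From now on $\omega$ is Brownian motion. The reflection principle, applied
to each component, gives
\begin{equation}\label{brownian}
P\left\{(1+t)\,\omega^*(t)>\lambda\right\}\leq p(\lambda,t)\equiv
2K\exp\left(-\frac{\lambda^2}{2Kt(1+t)^2}\right)
\end{equation}
for $\lambda,t>0$. The theorem then yields the Gaussian tail
\begin{equation}
P\left\{\sup_{t'\leq t}\|\uvec(t')\|_{H^s}>
C\big((1+t)^\kappa+\lambda\big)\right\}\leq p(\lambda,t).
\end{equation}
To recover the estimates of \cite{RT} in their original form, let
$(u_o,r_o)$ be the solution for $\mu=0$ with the same data and the same
path, and set
\[
I_N=\cE\big(u-P_{>N}u_o,\ r-r_o\big).
\]

\begin{corollary}\label{tails}
Fix $\beta>0$, $R>1/2$, $0<\theta<1-s$ and $0<\delta<(1-s)/\kappa$. There
is an $N_o$ such that, whenever $\|\uvec(0)\|_{H^s}\leq\beta$, $N\geq N_o$
and $0<t\leq N^\delta$,
\begin{eqnarray}
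P\left\{\sup_{t'\leq t}I_N(t')>R\beta^2N^{2(1-s)}\right\}
&\leq&p(N^\theta,t),\label{tail1}\\
P\left\{\sup_{t'\leq t}\|\uvec(t')\|_{H^s}>R\beta N^{1-s}\right\}
&\leq&p(N^\theta,t).\label{tail2}
\end{eqnarray}
\end{corollary}

\noindent{\it Remark}: In \cite{RT} it is assumed that $R>1$ and
\[
\theta+\delta<\theta_*=\min\{(4s-1)/3,\ (1-s)/3,\ \gamma\}.
\]
Since $\theta_*\leq(1-s)/\kappa\leq1-s$, Ineq.\eqref{tail1} contains
Proposition 3.3 of \cite{RT}. Corollary 3.4 of \cite{RT} is
Ineq.\eqref{tail2}, taken for a given $t$ and all
$N\geq\max\{N_o,t^{1/\delta}\}$.\\

\noindent{\em Proof:} By Ineq.\eqref{brownian} we may assume that
$(1+t)\omega^*(t)\leq N^\theta$. The right side of Ineq.\eqref{bound} is
then $o(N^{1-s})$ on $[0,t]$. Here and below, $o(\cdot)$ refers to
$N\to\infty$ and is uniform in the time, the data and the path. This
already proves Ineq.\eqref{tail2}.

Put $v=u-z$ and $v_o=u_o-z$. Applying the theorem for the given $\mu$ and
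for $\mu=0$, we find that $\cE(v,r)^{1/2}$ and $\|(v_o,r_o)\|_{H^1}$ are
both $o(N^{1-s})$. Now
\[
\big(u-P_{>N}u_o,\ r-r_o\big)=(P_{\leq N}z,0)+(v,r)-(P_{>N}v_o,r_o).
\]
By Ineq.\eqref{low}, this vector has $H^1$ norm at most
$(\beta+o(1))N^{1-s}$. The quartic part of its energy is $o(N^{2(1-s)})$,
because $\|P_{\leq N}z\|_4\leq C$, $\mu\|\Re v\|_4^4\leq4\,\cE(v,r)$, and
\[
\|P_{>N}v_o\|_4\leq C\|P_{>N}v_o\|_{H^s}\leq CN^{s-1}\|v_o\|_{H^1}=o(1).
\]
Hence $I_N\leq(\beta^2/2+o(1))N^{2(1-s)}$ on $[0,t]$, and
Ineq.\eqref{tail1} follows. \qed

\section{Cut-off Systems and the Equilibrium Measure}

\subsection{Convergence of the Cut-off Systems}

Let $\Pi_M(u,r)=(P_{\leq M}u,r)$. Let $\uvec_M=(u_M,r_M)$ solve
Eqs.\eqref{integral} with $P_{\leq M}G$ in place of $G$ and with initial
value $\Pi_M\uvec(0)$. This is a finite dimensional system on the range of
$\Pi_M$. In the variables of Eq.\eqref{shift} it reads
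$\dot X_M=\Pi_MF(t,X_M)$.

Its solutions are global. To see this, repeat the derivation of
Eq.\eqref{identity} with $w=u_M$ and $\zeta=0$. The projection drops out
because $P_{\leq M}\dot\psi=\dot\psi$, and we are left with
$\dot E\leq C|\omega|E^{1/2}$.

\begin{prop}\label{convergence}
For each $\uvec(0)\in\cH^s$ and each continuous path $\omega$,
$\uvec_M\to\uvec$ in $\cH^s$ as $M\to\infty$, uniformly on bounded time
intervals.
\end{prop}

\noindent{\em Proof:} Fix $t_1$. Let $L$ be a Lipschitz constant for
$F(t,\cdot)$, $t\leq t_1$, on a ball containing every point within
distance $1$ of $X([0,t_1])$. By dominated convergence,
\[
\epsilon_M\equiv\|X_M(0)-X(0)\|_{H^s}
+\int_0^{t_1}\|(1-\Pi_M)F(t,X(t))\|_{H^s}\,dt\to0.
\]
As long as $d_M=\|X_M-X\|_{H^s}$ stays at most $1$, we have
$d_M(t)\leq\epsilon_M+L\int_0^td_M\,dt'$, and therefore
$d_M(t)\leq\epsilon_Me^{Lt_1}$. For large $M$ the last quantity is less
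than $1$, so the bound holds on all of $[0,t_1]$. \qed

\subsection{Invariance of the Gibbs Measure}

Assume now that all the temperatures equal $T>0$, and that
$1/3\leq s<1/2$. Let $\nu^0$ be the law under which the components of $r$,
and the real and imaginary parts of the coefficients $\hat u_k$ of $u$ in
the orthonormal Fourier basis, are independent centered Gaussians. Their
variances are $T$ and $T/(1+k^2)$ respectively. This is a measure on
$\cH^s$, since $\sum_k(1+k^2)^{s-1}<\infty$. The Gibbs measure of
Eq.\eqref{gibbs} is
\begin{equation}
d\nu=Z^{-1}W\,d\nu^0,\qquad
W(\uvec)=\exp\left(-\frac\mu{4T}\int(\Re u)^4dx\right),
\end{equation}
where $Z=\int W\,d\nu^0$. The weight $W$ is continuous on $\cH^s$, and
$0<W\leq1$.

\begin{lemma}\label{finite}
The measure $e^{-\cE/T}d\uvec$ on the range of $\Pi_M$ is invariant for
the cut-off system.
\end{lemma}

\noindent{\em Proof:} In the linear coordinates $(\phi,\pi,r)$ the
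generator is
\[
b\cdot\nabla+T\Delta_r-r\cdot\nabla_r,\qquad
b=\left(\pi,\ -B^2\phi-P_{\leq M}G,\ \langle\alpha,\pi\rangle\right).
\]
Each of the three components of $b$ is independent of the corresponding
variable, so ${\rm div}\,b=0$. Also
\[
b\cdot\nabla\cE=\langle B^2\phi+\mu\phi^3,\pi\rangle
-\langle\pi,B^2\phi+G\rangle+r\cdot\langle\alpha,\pi\rangle=0.
\]
Choose $\chi\in C_c^\infty(\bR)$ equal to $1$ on $[0,1]$. The compactly
supported field $b_n=\chi(\cE/n)b$ has the same two properties. If
${\cal L}_n$ is the generator with $b_n$ in place of $b$, it follows that
\begin{equation}\label{divergence}
e^{-\cE/T}{\cal L}_ng={\rm div}\big(e^{-\cE/T}g\,b_n\big)
+T\,{\rm div}_r\big(e^{-\cE/T}\nabla_rg\big).
\end{equation}

The modified process has constant diffusion matrix and a smooth drift with
bounded derivatives. So for $f\in C_c^\infty$, the expectation $g_t$ of
$f$ at time $t$ is a smooth function of the initial point, its derivatives
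are bounded locally uniformly in $t$, and $\partial_tg_t={\cal L}_ng_t$
\cite[Chapter 5]{Fr}. By Eq.\eqref{divergence},
$\int g_t\,e^{-\cE/T}d\uvec$ is independent of $t$.

Since $\uvec_M$ is global, for each initial point and each path the
modified solution coincides with $\uvec_M$ on $[0,t]$ once $n$ is large.
Dominated convergence as $n\to\infty$ completes the proof. \qed

Write $S^tf(\uvec)={\bf E}_{\uvec}[f(\uvec(t))]$, where ${\bf E}_{\uvec}$
is the expectation for the initial value $\uvec(0)=\uvec$.

\begin{prop}\label{invariance}
For every bounded Borel function $f$ on $\cH^s$ and every $t\geq0$,
\begin{equation}
\int S^tf\,d\nu=\int f\,d\nu.
\end{equation}
\end{prop}

\noindent{\em Proof:} Bounded continuous functions determine a Borel
probability measure, so we may take $f$ continuous. The image of
$W(\Pi_M\uvec)\,d\nu^0$ under $\Pi_M$ is a constant multiple of the
measure in Lemma \ref{finite}. Hence
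\[
\int{\bf E}_{\uvec}\big[f(\uvec_M(t))\big]\,W(\Pi_M\uvec)\,d\nu^0
=\int f(\Pi_M\uvec)\,W(\Pi_M\uvec)\,d\nu^0.
\]
As $M\to\infty$ we have $\Pi_M\uvec\to\uvec$, and
$\uvec_M(t)\to\uvec(t)$ for every initial value and every path by
Proposition \ref{convergence}. All the integrands are bounded by
$\|f\|_\infty$, so dominated convergence gives the result. \qed

\noindent{\em Remarks}: The condition $s\geq1/3$ was used only through the
embedding $H^s\subset L^6$; the choice of $N$ in Ineq.\eqref{choice} needs
just $s>1/4$. For $1/6\leq s<1/3$, the proof of Proposition \ref{local}
still gives local existence and uniqueness, using $H^s\subset L^3$ and
$L^1\subset H^{s-1}$. The dissipation entered the global estimate only
through the sign of the last term in Eq.\eqref{identity}. Accordingly, the
argument says nothing about ergodicity, or about stationary states at
unequal temperatures.

\end{document}
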